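\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Near-Bisections Beyond the Square-Root Barrier \\ with Applications to Fair Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We want to split a graph into two parts of almost equal size so that, up to an additive loss, every vertex has at least half of its neighbors in its own part, or every vertex has at least half of them in the other part.
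Discrepancy theory bounds the loss by roughly the square root of the maximum degree.
We show that when the sizes may differ by $\eps n$, the loss is governed by the \emph{cube root} of the \emph{average} degree~$d$.
A loss of $O_\eps((d\log n)^{1/3})$ is achievable in every $n$-vertex graph, and a loss of $\Omega_\eps(d^{1/3})$ can be unavoidable whenever $d\le n^{3/5}$.

As a consequence, $n$ agents with symmetric utilities in $[-1,1]$ for one another can be divided into two nearly equal groups with envy $O_\eps(n^{1/4}\sqrt{\log n})$, whereas discrepancy gives $O(\sqrt n)$.
\end{abstract}

\section{Introduction}

A basic theme in graph partitioning is to satisfy a degree condition at every vertex simultaneously.
In a maximum cut, each vertex has at least half of its neighbors on the opposite side, and \citet{Stiebitz96} proved a counterpart for neighbors on the same side.
Neither result controls the sizes of the two sides.
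\citet{BS02} conjectured that every graph has a \emph{bisection} in which each vertex~$v$ has at least $(d(v)-1)/2$ neighbors on the opposite side.
\citet{JMYY19} found counterexamples and suggested $\lfloor (d(v)-1)/2\rfloor$ as the correct bound.
The same-side version has a fair division interpretation due to \citet{LMNS23}: the vertices are agents who want to be grouped with their friends, and the shortfall of a vertex measures her envy.

The question behind these works is how large a shortfall must be tolerated if the parts are to be balanced.
We treat both versions at once by encoding a partition as a vector of signs.

\begin{defn}
A \emph{weight matrix} is a symmetric matrix $A\in[-1,1]^{n\times n}$ with zero diagonal.
The \emph{loss} of $x\in\{-1,1\}^n$ is
\[
\loss_A(x):=\max_{i}\ \max\{0,\,-x_i(Ax)_i\}.
\]
We call $x$ an \emph{$\eps$-near-bisection} if $|\sum_i x_i|\le\eps n$.
For a graph $G$ with adjacency matrix $A_G$, the \emph{internal loss} is $\loss_{A_G}$ and the \emph{external loss} is $\loss_{-A_G}$.
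\end{defn}

Internal loss at most $r$ means that each vertex $v$ has at least $(d(v)-r)/2$ neighbors in its own part, and external loss at most $r$ means the same for the other part.
The bound suggested by Ji et al.\ would thus give bisections with external loss at most~$2$.

The standard way to keep the loss small is to make $\|Ax\|_\infty$ small.
This yields $O(\sqrt n)$ by the theorem of \citet{Spencer85}, and $O(\sqrt{\Delta\log n})$ for maximum degree $\Delta$ by a random partition.
The approach cannot break the square-root barrier even if the sizes are unconstrained, since there are graphs with $\|A_Gx\|_\infty=\Omega(\sqrt n)$ for all $x$.
At the other extreme, a maximizer of $x^\top Ax$ has zero loss, but may be completely unbalanced.

\subsection{Our Contribution}

We determine the worst-case loss of near-bisections, up to a factor of $O((\log n)^{1/3})$, for all average degrees up to $n^{3/5}$.

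\begin{theorem}[Main Theorem (Informal)]\label{thm:informal}
Fix $\eps\in(0,1)$ and let $n\ge 4/\eps$.
Every $n$-vertex graph of average degree at most $d$, where $d\ge1$, has an $\eps$-near-bisection with internal loss $O((d\log n)^{1/3})$.
Conversely, for all sufficiently large $d$ with $d\le n^{3/5}$, there is such a graph in which every $\eps$-near-bisection has internal loss $\Omega(d^{1/3})$.
Both statements also hold for the external loss.
\end{theorem}

The upper bound applies to every vertex, including those whose degree is far above the average.
For denser graphs we prove a second upper bound of $O((nd)^{1/8}\sqrt{\log n})$.
Up to logarithmic factors, the two bounds meet at $d=n^{3/5}$, exactly where our construction stops.
The proof looks for balanced partitions among the \emph{saddle points} of $x^\top Ax$ on the solid cube.
The Borsuk--Ulam theorem supplies a long sequence of saddle points with few fractional coordinates, and we show that one of them becomes nearly balanced after a slight perturbation.

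The lower bound applies in particular to exact bisections, so no constant loss suffices in the Bollob\'as--Scott problem.
The upper bound, however, needs slack in the sizes of the parts.
We do \emph{not} determine the optimal loss for exact bisections; see Section~\ref{sec:open}.

\paragraph{Fair Partitioning.}
\citet{LMNS23} used discrepancy to divide a friendship graph into two equal groups that are envy-free up to $O(\sqrt n)$ friends, and left open whether a constant is possible.
Our results give the following; the definitions are in Section~\ref{sec:fair}.

\begin{theorem}\label{thm:fair}
Fix $\eps\in(0,1)$.
Any $n\ge4/\eps$ agents with symmetric utilities in $[-1,1]$ can be divided into two groups whose sizes differ by at most $\eps n$ and that are envy-free up to $O(n^{1/4}\sqrt{\log n})$.
For large $n$, there are friendship graphs for which every such division has envy $\Omega(n^{1/5})$.
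\end{theorem}

\subsection{Related Work}

\citet{MaWu25} obtain bisections in which every vertex has a $(1/4-o(1))$ fraction of its neighbors on the desired side.
Much stronger guarantees hold for random graphs \citep{FKNSS22}.

Several parts of our proof are borrowed.
\citet{HMMS25} and \citet{DF25} bound non-additive discrepancy by first using topology to leave few fractional coordinates and then rounding these at random.
We follow this pattern, and we use their encoding of a cut interval as a fractional coloring, which goes back to consensus halving \citep{SimmonsSu03}.
Applied directly to the $n$ rows of $A$, their argument may leave all $n$ coordinates fractional, so a different topological step is needed.
Ours is built on Lusternik--Schnirelmann min-max values and on bounds for their Morse index \citep{LS88}.
To place a critical point in a prescribed region, we perturb the function there and argue that the min-max values could not otherwise move.
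This device is due to \citet{IMN18}, who used it for minimal hypersurfaces.

\section{Preliminaries}

For $x\in\R^n$ we write $M(x):=\sum_i x_i$ and $x(S):=\sum_{i\in S}x_i$, and $|x|$ denotes the Euclidean norm.
The Frobenius norm of $A$ is $\|A\|_F$.

A coordinate of $y\in[-1,1]^n$ is \emph{fractional} if it lies in $(-1,1)$.
Given a weight matrix $A$, we say that $y$ is \emph{$\rho$-stable} if, for every $i$,
\[
y_i>-1\ \Longrightarrow\ (Ay)_i\ge-\rho
\qquad\text{and}\qquad
y_i<1\ \Longrightarrow\ (Ay)_i\le\rho.
\]
For $y\in\{-1,1\}^n$ and $\rho\ge0$, this is the same as $\loss_A(y)\le\rho$.

\subsection{Topology: Min-Max Values of Even Functions}

A \emph{$\mathbb Z_2$-complex} is a non-empty finite simplicial complex $Y$, viewed as a topological space, with a simplicial involution $y\mapsto-y$ that has no fixed point.
A map $f:Y\to\R^\ell$ is \emph{odd} if it is continuous and $f(-y)=-f(y)$.
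We call $Y$ \emph{$j$-essential} if $\dim Y\le j$ and every odd map $Y\to\R^j$ has a zero.
By the Borsuk--Ulam theorem, the sphere $S^j=\{z\in\R^{j+1}\mid \|z\|_1=1\}$ is $j$-essential.

For a continuous function $F:\R^n\to\R$ that is bounded above, let
\[
c_j(F):=\sup_{Y,f}\ \min_{y\in Y}F(f(y)),
\]
where $Y$ ranges over the $j$-essential complexes and $f:Y\to\R^n$ over the odd maps.
The zero map shows that $c_j(F)\ge F(0)$.
Also, $|c_j(F)-c_j(F')|\le\sup|F-F'|$.

We need two properties of these values.
Both are versions of classical facts, and we prove them in Appendix~\ref{app:minmax}.

\begin{lemma}\label{lem:slice}
Let $Y$ be $(j+\ell)$-essential, $f:Y\to\R^n$ odd, and $L:\R^n\to\R^\ell$ linear. Then
\[
c_j(F)\ge\min\{F(f(y))\mid y\in Y,\ L(f(y))=0\}.
\]
\end{lemma}

\begin{lemma}\label{lem:index}
Let $F:\R^n\to\R$ be smooth and even, and suppose that for some $\alpha>0$ we have $\ip{\nabla F(x)}{x}\le-\alpha|x|^2$ whenever $|x|$ is large.
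Then, for every $j\ge0$, there is a critical point $z$ of $F$ with $F(z)=c_j(F)$ at which the Hessian has at most $j$ positive eigenvalues.
\end{lemma}

\subsection{Concentration Inequality}

The rounding step uses the Azuma--Hoeffding inequality in the following form.

\begin{theorem}[\citep{McDiarmid89}]\label{thm:azuma}
Let $X_0,\dots,X_q$ be a martingale such that, conditioned on the past, each increment lies in an interval of length at most $\ell$.
Then, for all $s>0$,
\[
\Pr[|X_q-X_0|\ge s]\le2\exp\left(-\frac{2s^2}{q\ell^2}\right).
\]
\end{theorem}

\section{Near-Bisections Beyond the Square-Root Barrier}\label{sec:upper}

Our general bound has a free parameter $k$, which controls the number of fractional coordinates.
For a weight matrix $A$ and an integer $k\ge1$, let
\[
\beta_k(A):=\min\left\{\sum_{i,j}|A_{ij}|,\ \frac{n\|A\|_F}{\sqrt k}\right\}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
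For any weight matrix $A$, any integer $k\ge1$, and any $b\ge4$, there exists $x\in\{-1,1\}^n$ with $|M(x)|\le b$ and
\[
\loss_A(x)\le23\sqrt k+\min\left\{12k,\ \sqrt{48k\ln(4n)}\right\}+\frac{12\,\beta_k(A)}{kb}.
\]
\end{theorem}

Optimizing over $k$ gives the next statement.
With $A=\pm A_G$ and $b=\eps n$, it contains the upper bound in Theorem~\ref{thm:informal}.

\begin{corollary}\label{cor:main}
Let $A$ be a weight matrix with at most $2m$ non-zero entries, where $m\ge1$, and let $4\le b\le n$.
There exists $x\in\{-1,1\}^n$ with $|M(x)|\le b$ and
\[
\loss_A(x)=O\left(1+\min\left\{\left(\frac{m\log n}{b}\right)^{1/3},\ \left(\frac{n\sqrt m}{b}\right)^{1/4}\sqrt{\log n}\right\}\right).
\]
\end{corollary}

\begin{proof}
Let $T:=m/b$ and use $\beta_k(A)\le2m$.
If $T\le\log^2n$, then $k=\lceil\sqrt T\rceil$ gives loss $O(1+\sqrt T)$, and $\sqrt T\le(T\log n)^{1/3}$.
Otherwise, $k=\lceil(T^2/\log n)^{1/3}\rceil$ gives loss $O((T\log n)^{1/3})$.
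For the second bound, use $\beta_k(A)\le n\sqrt{2m/k}$ and take $k=\lceil(n\sqrt m/b)^{1/2}\rceil$.
\end{proof}

Here is the idea behind Theorem~\ref{thm:main}, for a graph with $m$ edges.
The critical points of the energy $\frac12x^\top Ax$ on the cube are stable.
The $j$-th min-max value is attained at a saddle with at most $j$ ascending directions, and after we add a small convex term, such a saddle has only $O(j)$ fractional coordinates.
The energy has range $O(m)$, so among $k$ consecutive min-max values, two neighbors differ by $O(m/k)$.
On the other hand, suppose that we tilt the energy toward the hyperplane $M=0$ with slope $r$ inside the slab $|M|\le b$.
If no saddle ever enters the slab, neighboring values must differ by about $rb$.
Hence a slope of $O(m/(kb))$ produces a nearly balanced saddle.
Rounding it costs about $\sqrt k$, and balancing these two terms gives the cube root.

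The following lemma makes everything except the rounding precise.

\begin{lemma}\label{lem:few}
For any weight matrix $A$, any integer $k\ge1$, and any $b\ge2$, there exists $y\in[-1,1]^n$ with fewer than $6k$ fractional coordinates such that $|M(y)|\le b+1$ and $y$ is $\rho$-stable for
\[
\rho:=22\sqrt k+\frac{6\,\beta_k(A)}{kb}.
\]
\end{lemma}

\begin{proof}
Let $\beta:=\beta_k(A)$, $D:=\sqrt{12k}$, and $\delta:=3\beta/k+4D$.
We replace the walls of the cube by a smooth penalty.
Let $\varphi(u):=0$ for $|u|\le1$ and $\varphi(u):=u^4e^{-1/(u^2-1)}$ for $|u|>1$.
This function is smooth and even, and it satisfies $u\varphi'(u)\ge4\varphi(u)\ge0$.
Fix also a smooth even function $\psi:\R\to[0,1]$ with $\psi(0)=0$, $|\psi'|\le2/b$, and $\psi(u)=1$ for $|u|\ge b$.
For a large number $N$ and for $t\in[0,\delta]$, define
\begin{align*}
F(x)&:=\frac12x^\top Ax+\frac D2\left(|x|^2-n\right)-N\sum_i\varphi(x_i),\\
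F_t(x)&:=F(x)-t\,\psi(M(x)).
\end{align*}

Let $B:=[-1-\frac1n,1+\frac1n]^n$.
There is $\kappa>0$, depending only on $n$, such that $\varphi(u)\ge\kappa u^4$ for $|u|\ge1+\frac1n$.
If $x\notin B$ and $u:=\|x\|_\infty=|x_i|$, then
\[
F(x)\le\tfrac12n(n+D)u^2-N\kappa u^4
\quad\text{and}\quad
|\partial_iF_t(x)|\ge4N\kappa u^3-(n+D)u-2\delta/b.
\]
We may therefore fix $N$ so large that $F\le0$ outside $B$ and all critical points of every $F_t$ lie in $B$.
Since the penalty has quartic growth, every $F_t$ satisfies the hypotheses of Lemma~\ref{lem:index}.

\medskip\noindent\emph{Step 1: Two consecutive min-max values are close.}
Order an orthonormal eigenbasis of $A$ by decreasing absolute eigenvalue.
Let $L:\R^n\to\R^k$ list the inner products with the first $k$ eigenvectors, padded with zeros if $k>n$.
Each remaining eigenvalue has absolute value at most $\|A\|_F/\sqrt k$, so
\begin{equation}\label{eq:energy}
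L(x)=0\quad\Longrightarrow\quad|x^\top Ax|\le\beta\,\|x\|_\infty^2.
\end{equation}

The image of a $k$-essential complex under an odd map contains a point $x$ with $L(x)=0$.
If $x\notin B$, then $F(x)\le0$.
If $x\in B$, then $\|x\|_\infty\le2$ and $|x|^2-n\le3$, so $F(x)\le2\beta+2D$ by \eqref{eq:energy}.
Hence $c_k(F)\le2\beta+2D$.

For a bound in the other direction, take $z\in S^{3k}$ and cut $[0,n]$ into consecutive intervals of lengths $n|z_1|,\dots,n|z_{3k+1}|$.
Consider the step function that equals $\sign(z_a)$ on the $a$-th interval, and let $f(z)_i$ be its integral over $[i-1,i]$.
The map $f:S^{3k}\to[-1,1]^n$ is odd.
As there are only $3k$ cuts, $f(z)$ has at most $3k$ fractional coordinates, and so $|f(z)|^2\ge n-3k$.
Lemma~\ref{lem:slice} and \eqref{eq:energy} now give $c_{2k}(F)\ge-\beta/2-3Dk/2$.

It follows that $c_k(F)-c_{2k}(F)<3\beta+4Dk=k\delta$.
Thus, there is $j$ with $k\le j<2k$ and
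\begin{equation}\label{eq:gap}
c_j(F)<c_{j+1}(F)+\delta.
\end{equation}

\medskip\noindent\emph{Step 2: Some perturbation has a nearly balanced critical point.}
The functions $F_\delta$ and $F$ agree on the hyperplane $M=0$.
Hence, for every odd map $f$ on a $(j+1)$-essential complex, Lemma~\ref{lem:slice} applied to $F_\delta$ and the linear map $M$ yields $c_j(F_\delta)\ge\min F\circ f$.
Taking the supremum, we obtain $c_j(F_\delta)\ge c_{j+1}(F)$.

The function $\gamma(t):=c_j(F_t)+t$ is continuous on $[0,\delta]$, and \eqref{eq:gap} gives
\[
\gamma(\delta)\ge c_{j+1}(F)+\delta>c_j(F)=\gamma(0).
\]
Its range therefore contains an interval of positive length.
By Sard's theorem, the critical values of $F$ have measure zero, so we can choose $t$ such that $\gamma(t)$ is not a critical value of $F$.

By Lemma~\ref{lem:index}, $F_t$ has a critical point $z$ with $F_t(z)=c_j(F_t)$ at which the Hessian has at most $j$ positive eigenvalues.
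If $|M(z)|>b$, then $F_t=F-t$ near $z$, and $z$ is a critical point of $F$ with value $\gamma(t)$.
This is impossible, so $|M(z)|\le b$.

\medskip\noindent\emph{Step 3: The critical point has few fractional coordinates.}
Suppose that $|z_i|<1$ for all $i$ in a set $I$ of size $6k$.
On the vectors $h$ that are supported on $I$ and satisfy $M(h)=0$, the Hessian of $F_t$ at $z$ is the quadratic form $h^\top Ah+D|h|^2$.
The principal submatrix of $A$ on $I$ has squared Frobenius norm at most $36k^2$.
Hence at most $36k^2/D^2=3k$ of its eigenvalues are less than or equal to $-D$.
The Hessian is thus positive definite on a subspace of dimension at least $3k-1\ge2k>j$, a contradiction.

\medskip\noindent\emph{Step 4: Returning to the cube.}
Let $y$ be obtained by truncating each coordinate of $z$ to $[-1,1]$.
By Step~3, $y$ has fewer than $6k$ fractional coordinates.
Since $z\in B$, we have $\|y-z\|_1\le1$, and so $|M(y)|\le b+1$.
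The equation $\partial_iF_t(z)=0$ reads
\[
(Az)_i=N\varphi'(z_i)-Dz_i+t\,\psi'(M(z)).
\]
If $y_i>-1$, then $\varphi'(z_i)\ge0$.
Using $|z_i|\le2$ and $b\ge2$, we get
\[
(Ay)_i\ge-2D-\frac{2\delta}{b}-1\ge-6D-1-\frac{6\beta}{kb}\ge-\rho.
\]
The case $y_i<1$ is symmetric.
\end{proof}

It remains to round $y$.
To preserve the balance, we round the coordinates in pairs, as in \citep{Srinivasan01}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:few} with $b/2$ in place of $b$ to obtain $y$ and $\rho$.
While the current vector has two fractional coordinates $p$ and $q$, add $\tau$ to coordinate $p$ and subtract $\tau$ from coordinate $q$.
The values of $\tau$ that keep the vector in the cube form an interval of length at most $2$ with $0$ in its interior.
We let $\tau$ be one of the two endpoints, with the probabilities that give mean zero.

Each step preserves $M$ and makes at least one more coordinate integral, so there are at most $6k$ steps.
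For each $i$, the product of the $i$-th row of $A$ with the current vector is a martingale.
Its increment $\tau(A_{ip}-A_{iq})$ lies in an interval of length at most $4$.
By Theorem~\ref{thm:azuma}, this product changes by $s:=\sqrt{48k\ln(4n)}$ or more with probability at most $1/(2n)$.
By the union bound, there is an outcome in which all $n$ products change by less than $s$.

Round the last fractional coordinate, if there is one, to a nearest sign, and call the result $x$.
Then $|M(x)|\le b/2+2\le b$.
Moreover, $\|x-y\|_1\le12k$, and hence
\[
\|Ax-Ay\|_\infty\le\min\{12k,\ s+1\}.
\]
Integral coordinates of $y$ are never changed.
Thus, $x_i=1$ implies $y_i>-1$, and $x_i=-1$ implies $y_i<1$.
Since $y$ is $\rho$-stable, we conclude that $x_i(Ax)_i\ge-\rho-\min\{12k,s+1\}$ for all $i$.
Substituting $\rho=22\sqrt k+12\beta_k(A)/(kb)$ gives the claimed bound.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

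We now show that the exponent $1/3$ cannot be improved, even if we only ask that the smaller part contain a constant fraction of the vertices.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property.
Let $\sigma\in\{-1,1\}$ and $\eta\in(0,1)$, and let $r\ge1$ and $n\ge Cr^5/\eta^2$ be integers.
Then there is an $n$-vertex graph $G$ with at most $Cr^3n$ edges such that every $x\in\{-1,1\}^n$ with $\loss_{\sigma A_G}(x)\le r$ is constant on a set of at least $(1-\eta)n$ vertices.
\end{theorem}

The lower bound in Theorem~\ref{thm:informal} follows by taking $\eta=(1-\eps)/3$ and $r=\lfloor cd^{1/3}\rfloor$ for a small constant $c=c(\eps)>0$.

The graph is a blown-up path with $\Theta(r^2)$ blocks.
A small set $X$, attached according to a Hadamard matrix, forces some block to be monochromatic.
This imbalance travels along the path and loses at most $r$ per step.
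At the end of the path, it dictates the color of a large set $Z$ of low-degree vertices.

\begin{proof}
Let $C:=(144\cdot324)^2$.
Let $K$ be a power of two with $162r^2<K\le324r^2$, and let $g:=4\lceil\sqrt{n(r+1)}\rceil$.
Then $4\sqrt{nr}\le g\le12\sqrt{nr}$ and $\sqrt n\ge144K\sqrt r/\eta$, so
\begin{equation}\label{eq:params}
g\ge48Kr\qquad\text{and}\qquad12Kg\le\eta n.
\end{equation}

\medskip\noindent\emph{The graph.}
Let $\ell:=10K+2$.
The vertex set consists of blocks $V_1,\dots,V_\ell$ of size $g$, a set $U$ of size $g/4$, a set $X=\{1,\dots,K\}$, and a set $Z$ containing all remaining vertices.
By \eqref{eq:params}, $|Z|\ge n-12Kg\ge(1-\eta)n$.

Join every two consecutive sets in the sequence $V_1,\dots,V_\ell,U$ by a complete bipartite graph.
Join each vertex of $Z$ to $r+1$ vertices of $U$, going through $U$ cyclically.
Since $|Z|(r+1)\le(g/4)^2$, each vertex of $U$ has at most $g/4$ neighbors in $Z$.

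To attach $X$, we use vectors $w,c\in\R^{10}$ that depend on $\sigma$:
\begin{align*}
\sigma=+1:&\quad w=e_2+e_3, && c=e_1+e_2+e_3+e_4;\\
\sigma=-1:&\quad w=e_2-e_4+e_5+e_6-e_7+e_9, && c=e_1+e_4+e_7+e_{10}.
\end{align*}
In both cases, with the convention $w_0=w_{11}=0$, we have
\begin{equation}\label{eq:pattern}
w_1=w_{10}=0,\qquad c_a=w_{a-1}+w_{a+1}\ \text{ for all }a,\qquad\ip wc=2\sigma,\qquad\|w\|_1\le6.
\end{equation}
Let $H$ be a $K\times K$ Hadamard matrix whose first row and first column consist of ones, and let $S_j:=\{i\in X\mid H_{ji}=1\}$.
Whenever $c_a=1$, join every vertex of $S_j$ to every vertex of $V_{10(j-1)+a}$.

The total number of edges is at most
\[
(\ell-1)g^2+\frac{g^2}4+\frac{g^2}{16}+4K^2g\le13Kg^2\le Cr^3n.
\]

\medskip\noindent\emph{Notation.}
Let $x$ have loss at most $r$.
For a vertex $u$, let $f(u)$ be the sum of $x$ over the neighbors of $u$.
Then $\sigma x_uf(u)\ge-r$, and in particular
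\begin{equation}\label{eq:forced}
|f(u)|>r\quad\Longrightarrow\quad x_u=\sigma\sign(f(u)).
\end{equation}
All vertices of $V_t$ have the same neighbors, so they share a common value $f_t$.
By \eqref{eq:forced}, $V_t$ is monochromatic if $|f_t|>r$.

Let $v_t:=x(V_t)$ and $y_j:=x(S_j)$.
Define $q\in\R^\ell$ by $q_{10(j-1)+a}:=w_ay_j$ and $q_{\ell-1}=q_\ell:=0$.
Let $s:=v+q$ and $s_0:=0$, and let $P$ be the adjacency matrix of the path on $\{1,\dots,\ell\}$.
By \eqref{eq:pattern}, the neighbors in $X$ contribute exactly $(Pq)_t$ to $f_t$.
Hence,
\begin{equation}\label{eq:recurrence}
f_t=(Ps)_t=s_{t-1}+s_{t+1}\qquad\text{for }1\le t<\ell.
\end{equation}

\medskip\noindent\emph{Some block is monochromatic.}
We start with the usual discrepancy bound for Hadamard matrices.
Let $h\in\R^K$ be the product of $H$ with the restriction of $x$ to $X$.
Then $|h|^2=K^2$, $\sum_jh_j=Kx_1$, and $y_j=(h_j+h_1)/2$.
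Therefore,
\[
|y|^2=\frac{K^2+2Kh_1x_1+Kh_1^2}4=\frac{K^2-K+K(h_1+x_1)^2}4\ge\frac{K^2}8.
\]
Now suppose that $|f_t|\le r$ for all $t\le10K$.
Summing over $X$ and using \eqref{eq:pattern} and \eqref{eq:recurrence}, we get
\[
\sum_{i\in X}x_if(i)=\ip{Pq}{v}=\ip{q}{Ps}-\ip{q}{Pq}=\sum_{t\le10K}q_tf_t-2\sigma|y|^2.
\]
The left-hand side multiplied by $\sigma$ is at least $-rK$.
Since $K\le3|y|$, this gives
\[
2|y|^2\le rK+6r\|y\|_1\le3r|y|+6r\sqrt K\,|y|\le9r\sqrt K\,|y|.
\]
Together with $|y|\ge K/\sqrt8$, we obtain $K\le162r^2$, a contradiction.
So $V_{t_0}$ is monochromatic for some $t_0\le10K$.

\medskip\noindent\emph{The imbalance reaches the end of the path.}
Since $|q_t|\le K$, a monochromatic block $V_t$ has $|s_t|\ge g-K$.
Let $\mu_t:=\max\{|s_t|,|s_{t+1}|\}$, so that $\mu_{t_0}\ge g-K$, and consider any $t\le\ell-2$.
If $V_{t+1}$ is monochromatic, then $\mu_{t+1}\ge g-K$.
Otherwise $|f_{t+1}|\le r$, so $|s_{t+2}|\ge|s_t|-r$ by \eqref{eq:recurrence}, and $\mu_{t+1}\ge\mu_t-r$.
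By induction and \eqref{eq:params},
\[
\max\{|v_{\ell-1}|,|v_\ell|\}=\mu_{\ell-1}\ge g-K-\ell r\ge g-12Kr\ge\frac{3g}4.
\]
If $|v_{\ell-1}|\ge3g/4$, then $|f_\ell|=|v_{\ell-1}+x(U)|\ge g/2>r$, and $V_\ell$ is monochromatic.
Thus, $|v_\ell|\ge3g/4$ in either case.

For every $u\in U$, the value $f(u)$ now has the sign of $v_\ell$ and absolute value at least $g/2>r$.
By \eqref{eq:forced}, $U$ is monochromatic.
All vertices of $Z$ then have the same neighbor sum, of absolute value $r+1$.
Applying \eqref{eq:forced} once more shows that $x$ is constant on $Z$.
\end{proof}

\section{From Near-Bisections to Fair Partitioning}\label{sec:fair}

Consider $n$ agents and a weight matrix $A$, where $A_{ij}$ is the utility that agents $i$ and $j$ derive from being in the same group.
Agent $i$ values a set $S$ of agents at $u_i(S):=\sum_{j\in S}A_{ij}$.
\citet{LMNS23} study the case where $A$ is the adjacency matrix of a friendship graph.
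We extend their notion of envy to weights.

\begin{defn}
A division of the agents into two non-empty groups is \emph{envy-free up to $r$} if, for every agent $i$ with group $S$ and every agent $j$ in the other group $T$, we have $u_i(S)\ge u_i(T\setminus\{j\})-r$.
\end{defn}

In words, no agent would gain more than $r$ by exchanging places with someone in the other group.

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Encode a division by $x\in\{-1,1\}^n$.
For $i$, $j$, $S$, and $T$ as above, we have $u_i(S)-u_i(T)=x_i(Ax)_i$ and $|u_i(T)-u_i(T\setminus\{j\})|\le1$.
Hence, a division with loss at most $r$ is envy-free up to $r+1$, and a division that is envy-free up to $r\ge0$ has loss at most $r+1$.
Both groups of an $\eps$-near-bisection are non-empty because $\eps<1$.

The upper bound is now Corollary~\ref{cor:main} with $m=n^2$ and $b=\eps n$.
The lower bound is Theorem~\ref{thm:lower} with $\sigma=1$, $\eta=(1-\eps)/3$, and $r=\lfloor(\eta^2n/C)^{1/5}\rfloor$.
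\end{proof}

The same translation applied to Theorem~\ref{thm:informal} gives a nearly tight bound for sparser networks.

\begin{corollary}
Fix $\eps\in(0,1)$, and let $d$ be sufficiently large with $d\le n^{3/5}$.
For $n$ agents who have at most $d$ friends on average, the least envy that can be guaranteed by two groups whose sizes differ by at most $\eps n$ is $\Omega(d^{1/3})$ and $O((d\log n)^{1/3})$.
\end{corollary}

\section{Open Questions}\label{sec:open}

\paragraph{Exact Bisections.}
The last term in Theorem~\ref{thm:main} is inversely proportional to the permitted imbalance, so the theorem does not improve on Spencer's bound when the parts must have equal size.
The imbalance cannot simply be repaired afterwards, because a vertex that is moved may have a large majority of its neighbors against it.

\begin{question}
Does every $n$-vertex graph have a bisection with internal loss $n^{1/4+o(1)}$, and one with external loss $n^{1/4+o(1)}$?
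\end{question}

\paragraph{Closing the Remaining Gaps.}
The logarithm in Theorem~\ref{thm:informal} comes only from the union bound in the rounding step.
For $d>n^{3/5}$, we leave a polynomial gap between $n^{1/5}$ and $(nd)^{1/8}$.

\begin{question}
Does every graph of average degree $d\ge1$ have an $\eps$-near-bisection with loss $O_\eps(d^{1/3})$, regardless of how large $n$ is?
\end{question}

\paragraph{More Than Two Parts.}
Our proof relies on the symmetry $x\mapsto-x$, and on the fact that a single odd function measures the imbalance.
It would be interesting to know whether the cube root persists for any fixed number of parts.

\paragraph{Computational Efficiency.}
The critical point in Lemma~\ref{lem:few} is found by a non-constructive argument.
We do not know a polynomial-time algorithm that attains the guarantee of Theorem~\ref{thm:informal}.

\appendix

\section{Properties of the Min-Max Values}\label{app:minmax}

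Barycentric subdivision preserves the property of being a $j$-essential $\mathbb Z_2$-complex.
No simplex of a $\mathbb Z_2$-complex contains two opposite vertices, as their midpoint would be a fixed point.
An odd map that is affine on simplices can be specified by freely choosing the image of one vertex from each opposite pair.

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
We first prove the following claim.
If $Y$ is $(i+1)$-essential, $h:Y\to\R$ is odd, and $\eta>0$, then $Y$ contains an $i$-essential complex $Z$, with the same involution, on which $|h|\le\eta$.

After subdividing $Y$, we can choose an odd map $h'$ that is affine on simplices, is non-zero at every vertex, and satisfies $|h-h'|\le\eta$.
Let $Z$ be its zero set, which is non-empty because $Y$ is $(i+1)$-essential.
Every simplex that meets $Z$ does so in a convex polytope of smaller dimension.
The barycentric subdivision of these polytopes makes $Z$ a $\mathbb Z_2$-complex of dimension at most $i$.

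Let $g:Z\to\R^i$ be odd.
Extend it continuously to $Y$ by the Tietze extension theorem, and replace the extension by its odd part $(g(y)-g(-y))/2$.
The odd map $(g,h'):Y\to\R^{i+1}$ has a zero, which is a zero of $g$ in $Z$.
This proves the claim.

Applying the claim to the $\ell$ coordinates of $L\circ f$ in turn gives a $j$-essential complex $Z\subseteq Y$ on which $\|L\circ f\|_\infty\le\eta$.
Hence,
\[
c_j(F)\ge\min\{F(f(y))\mid y\in Y,\ \|L(f(y))\|_\infty\le\eta\}.
\]
The lemma follows by letting $\eta\to0$ and using the compactness of $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
By the growth condition, all critical points lie in a fixed ball, and $F(x)\le O(1)-\alpha|x|^2/2$.

\medskip\noindent\emph{Non-degenerate functions.}
Suppose first that all critical points are non-degenerate, so that there are finitely many.
Call a critical point \emph{low} if its Hessian has at most $j$ positive eigenvalues.
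Let $\Phi_T$ be the flow of $\dot x=\nabla F(x)$.
It is defined for all $T\ge0$, it is odd, and it does not decrease $F$.
Every trajectory is bounded and converges to a critical point.
By the stable manifold theorem, the points that converge to a critical point with $p$ positive eigenvalues form an immersed submanifold of dimension $n-p$.
Let $W$ be the union of these submanifolds over the critical points that are not low; each has dimension at most $n-j-1$.

Let $c:=c_j(F)$, and suppose that no low critical point has value $c$.
Choose $\eta>0$ such that none has a value in $[c-\eta,c+\eta]$.
Take a $j$-essential complex $Y$ and an odd map $f$ with $\min F\circ f>c-\eta$.
After subdividing $Y$, we may assume that $f$ is affine on simplices.

We claim that for almost all choices of the vertex images, $f(Y)$ avoids $W$.
Consider a simplex of dimension $s\le j$ with vertex images $w_0,\dots,w_s$.
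If an interior point of it, with barycentric coordinates $\lambda$, is mapped to $u\in W$, then
\[
w_0=\frac1{\lambda_0}\Big(u-\sum_{a=1}^s\lambda_aw_a\Big).
\]
The bad tuples $(w_0,\dots,w_s)$ are thus smoothly parametrized by $(\lambda,w_1,\dots,w_s,u)$.
The number of parameters is at most $s+ns+(n-j-1)<n(s+1)$, so the bad tuples have measure zero.
This proves the claim.
We may therefore perturb $f$ so that it avoids $W$ and still satisfies $\min F\circ f>c-\eta$.

Now the trajectory of every point $f(y)$ converges to a low critical point.
The value of this limit exceeds $c-\eta$, and hence exceeds $c+\eta$.
So the open sets $\{y\mid F(\Phi_T(f(y)))>c\}$, which increase with $T$, cover $Y$.
By compactness, one of them is all of $Y$.
The odd map $\Phi_T\circ f$ then shows that $c_j(F)>c$, a contradiction.

\medskip\noindent\emph{General functions.}
For a symmetric matrix $E$ of operator norm at most $\alpha/2$, let $F^E(x):=F(x)+\frac12x^\top Ex$.
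This function is even and satisfies the growth condition with $\alpha/2$, outside a ball that does not depend on $E$.
For almost every $E$, all of its critical points are non-degenerate.
Away from the origin, this follows from the parametric transversality theorem, since $E\mapsto Ex$ is onto $\R^n$ for $x\ne0$.
At the origin, it holds because $\det(\nabla^2F(0)+E)$ is a non-zero polynomial in $E$.

Take a sequence of such matrices $E\to0$, and let $z^E$ be the critical point of $F^E$ given by the first case.
Since $c_j(F^E)\ge F^E(0)=F(0)$, only maps with values in $\{x\mid F^E(x)\ge F(0)\}$ matter in the definition of $c_j(F^E)$.
These sets, including the one for $E=0$, lie in a common compact set, on which $F^E\to F$ uniformly.
Hence $c_j(F^E)\to c_j(F)$.

A subsequence of the points $z^E$ converges to a critical point $z$ of $F$ with $F(z)=c_j(F)$.
Having more than $j$ positive eigenvalues is an open condition on symmetric matrices, so the Hessian of $F$ at $z$ has at most $j$ of them.
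\end{proof}

\end{document}
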